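\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Stable In-Place Sorting with $n\lg n+O(n)$ Comparisons\\ and $O(n)$ Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized, \emph{stable}, in-place sorting algorithm that always makes $O(n)$ moves and, for any fixed $\varepsilon>0$, makes $n\lg n+O(n)$ comparisons with probability at least $1-2^{-n^{1-\varepsilon}}$. Xu and Chick recently reached these costs with an unstable algorithm, and asked whether a stable one can achieve even $n\lg n+o(n\lg n)$ comparisons with $O(n)$ moves. On inputs with $d$ distinct keys our bound improves to $n\lg d+O(n)$, which is optimal up to the linear term for every $d$. A deterministic version, also stable, makes $n\lg d+O(n\lg^{(t)}n)$ comparisons and $O(tn)$ moves for any $1\le t\le\lg^*n$. Very little randomness separates the two versions: to obtain the optimal bounds in expectation, fewer than two coin flips on average suffice for the whole sort. The main idea is a pair of stable sorting methods, one of which saves as many comparisons on clustered inputs as the other loses.
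\end{abstract}

\section{Introduction}

The cost of a comparison sort is measured by its comparisons and its element moves. Sorting $n$ elements takes $\Omega(n)$ moves and $\lg n!=n\lg n-O(n)$ comparisons, even in expectation. Here $\lg$ is the binary logarithm, and a comparison has two outcomes. For inputs with $d$ distinct keys the comparison bound is $n\lg d-O(n)$: keys of nearly equal multiplicity have at least $n!/\lceil n/d\rceil^n\ge(d/2e)^n$ arrangements, and no permutation sorts two of them.

We call an algorithm \emph{in-place} if, apart from the input array, it has one spare cell for an element and $O(1)$ words of $\Theta(\lg n)$ bits. It is \emph{stable} if equal elements keep their input order. An in-place algorithm has no room to record input positions, so it cannot obtain stability by appending them to the keys.

Munro and Raman \cite{MR96} sorted stably and in-place with $O(n)$ moves and $O(n^{1+\varepsilon})$ comparisons. With $O(n)$ moves, Franceschini and Geffert \cite{FG05} reached $O(n\lg n)$ comparisons without stability, and Franceschini \cite{Fra07} did so with stability. The later improvements are all unstable. Geffert and Gajdo\v{s} \cite{GG11} lowered the comparisons to $n\lg n+O(n\lg\lg n)$. Xu and Chick \cite{XC26} obtained $n\lg n+O(n)$ comparisons with probability $1-2^{-\Omega(n)}$, still with $O(n)$ moves. They also gave a deterministic algorithm with $n\lg n+O(n\lg^{(t)}n)$ comparisons and $O(tn)$ moves, where $\lg^{(t)}$ is the $t$-fold logarithm.

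Xu and Chick ask whether stable in-place sorting is possible with $n\lg n+o(n\lg n)$ comparisons and $O(n)$ moves. We show that it is, with a linear second term. The three versions of our algorithm are stable and in-place, run in $O(n\lg n)$ time, and do not need to know $d$.
\begin{itemize}
\item The randomized version always makes $O(n)$ moves, and makes $n\lg d+O(n)$ comparisons with probability at least $1-2^{-n^{1-\varepsilon}}$ (Theorem~\ref{thm:rand}).
\item The deterministic version makes $n\lg d+O(n\lg^{(t)}n)$ comparisons and $O(tn)$ moves (Theorem~\ref{thm:det}).
\item The third version makes $n\lg d+O(n)$ comparisons and $O(n)$ moves in expectation, and flips fewer than two coins on average (Theorem~\ref{thm:coins}). The randomized algorithm of \cite{XC26} makes a fresh random choice for every element it caches.
\end{itemize}
We do not obtain $n\lg n+O(n)$ comparisons together with $O(n)$ moves deterministically. Also, our failure probability is larger than that of the unstable algorithm in \cite{XC26}.

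\subsection{Technical Overview}

Section~\ref{sec:mem} assumes additional memory and builds on the distribution scheme of \cite{FG05,GG11,XC26}. Each element finds its bucket by binary search and then waits in a small cache line of that bucket. To keep a cache line in arrival order, we must learn how full it is, and this costs comparisons. Xu and Chick avoid the cost by choosing a random free cell, which destroys the order of equal elements.

We keep the arrival order and recover the cost elsewhere. Cut a block $X$ of $W$ elements into polylogarithmically many consecutive \emph{rounds}, and let different rounds use different cache lines. A line becomes long only when many elements of one round are close in rank. A quantity $\Delta(X)$ measures this clustering, and we have two ways to proceed.
\begin{itemize}
\item \emph{Distribute} $X$ into small buckets and sort them. Up to $O(W)$, this loses at most $\frac12\Delta(X)$ comparisons.
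\item Sort the rounds recursively and \emph{merge} them. Clustered rounds interleave unevenly, so up to $O(W)$ an adaptive merge saves at least $\frac12\Delta(X)$ comparisons.
\end{itemize}
If a fair coin makes the choice, the two terms cancel in expectation, and the recursion has constant expected depth.

Section~\ref{sec:inplace} takes the additional memory from the input. The elements that serve as a buffer are scrambled, so their keys must be distinct. The cost of collecting such elements is the obstacle to stability named in \cite{XC26}. We obtain them as a by-product of the sorting already done. Either the processed prefix has many distinct keys and supplies the next buffer, or most of it can be put aside in chunks of equal elements, which are cheap to sort at the end.

\section{Sorting with Additional Memory}\label{sec:mem}

In this section the sequence to be sorted consists of at most $n$ \emph{active elements}, and two further resources are available:
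\begin{itemize}
\item A contiguous \emph{buffer memory}. Its elements may be swapped with active elements and may end up in any order. They are never compared.
\item A \emph{bit vector} $V$, initially zero. Reading a bit costs one comparison, and flipping a bit costs one swap.
\end{itemize}
A swap is three moves, and an \emph{operation} is a comparison or a move. Every procedure returns its active elements to the region they came from and clears its working bits.

We write $x\prec y$ if $x$ has a smaller key than $y$, or has the same key and came earlier in the input. An arrangement is \emph{faithful} if equal elements appear in their input order. Sorting stably means arranging the elements by $\prec$.

\subsection{Parameters and Tools}

We assume that $n$ exceeds a suitable constant. Let $\sigma$ be the least power of $4$ with $\sigma^4\ge\lg n$, and put
\begin{equation}
g=\sigma^4,\qquad s=g^4=\sigma^{16}.
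\end{equation}
Thus $\lg n\le g<256\lg n$. We use the convention $\lg^{(0)}n=n$ and $\lg^{(i+1)}n=\max(1,\lg\lg^{(i)}n)$. Fix a constant $0<\varepsilon<1$ and an integer $1\le t\le\lg^*n$. Hidden constants may depend on $\varepsilon$, but not on $t$ or $d$.

We use three published results. Each is a deterministic linear-time algorithm with constant extra space.
\begin{enumerate}
\item Two adjacent sorted runs can be merged stably \cite{GKP00}.
\item A sequence can be partitioned stably into two classes \cite{KP92}.
\item The $k$th smallest element can be found while the relative order of equal elements is preserved \cite{KP94}.
\end{enumerate}
We call the first a \emph{binary merge}. Applied bottom-up, it gives the \emph{slow sort}, which sorts $z$ elements stably in $O(z\lg z)$ time. By selecting and then partitioning into smaller, equal and larger keys, we can \emph{split} a faithful sequence \emph{at rank $k$} in linear time. The result is faithful, its $k$th element under $\prec$ is in position $k$, and the $\prec$-smaller elements precede it.

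It does not matter if these routines use several spare cells or copy elements. For each element, call one of the cells that hold it its home. Only $O(1)$ cells are not homes, and we represent their contents by pointers. Elements whose home is a spare cell are kept in the array cells that are not homes. A move changes at most one home, so it can be simulated by $O(1)$ swaps.

\subsection{Merging Runs}\label{sec:merge}

A \emph{merge} combines $k\le\sigma$ adjacent sorted runs. Each has length $\lambda$, a power of $\sigma$, except that the last may be shorter. Let $m\ge\lambda$ be the total length. The \emph{head} of a run is its first element that has not been output. The \emph{head list} holds the run numbers in the $\prec$-order of their heads, and is packed into $O(1)$ words as in \cite{KP99}. We insert the $k$ initial heads, and then repeatedly output the first head in the list and insert its successor. Every element is thus inserted once. Ties are broken by run number.

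\textbf{Moving the elements.} If $\lambda=1$, the initial head list is the sorting permutation, and we apply it by swaps. Otherwise we write the output, page by page, over consumed input (compare \cite{AWFS20}). The page size is $p=\sigma$ if $\lambda<s^2$, and $p=g^2$ if $\lambda\ge s^2$. In both cases $p$ divides $\lambda$ and $\lg m=O(p)$. We may assume that $p$ divides $m$, since the last $m\bmod p$ elements can be added afterwards by a binary merge.

A page is \emph{opened} when its first element becomes a head. Its elements are then \emph{pending} until they are output, so each run has at most $p$ pending elements. To start a page of output, we take any opened page not yet used for output. One exists, because at least $j+1$ pages have been opened by the time the $(jp+1)$st element is output.
\begin{itemize}
\item If $\lambda\ge s^2$, opening a page swaps its contents with $p$ buffer cells reserved for its run. The offsets of the heads in these cells fit in $O(1)$ words.
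\item If $\lambda<s^2$, we use no buffer. The pending elements occupy exactly those cells of opened pages that have not received output. As $m\le s^2$, a table of their positions takes $O(\sigma^2\lg\lg n)$ bits and fits in $O(1)$ words. To output an element, we swap it with the pending element in the target cell and update the table.
\end{itemize}
We keep in $V$ the next page of each run, a stack of the unused opened pages, and the destination of each output page. At the end we swap the pages to their destinations, placing at least one page with each page swap. All this takes $O(p)$ operations per page. Apart from the insertions into the head list, a merge therefore takes $O(m)$ operations and $O((m/p)\lg m)$ bits.

\textbf{The first insertion rule} exploits equal keys. We mark each list entry whose key equals that of the preceding entry. This divides the list into \emph{classes}. For the $i$th inserted element $x$, let $\rho_i$ be one plus the number of classes with a key smaller than that of $x$. One comparison decides whether $\rho_i\le j$ for a given $j$. Put $S_0=k$ and $S_i=S_{i-1}+\rho_i$. With $\mu=\lceil S_{i-1}/i\rceil$, we test $j=\mu,2\mu,\dots$ until $\rho_i\le j$, and then find $\rho_i$ by binary search among $\mu$ values, in the manner of Hwang and Lin \cite{HL72}. One more comparison tells whether $x$ joins an existing class. Within a class, the run numbers give the order.

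\begin{lemma}\label{lem:merge}
Let $m\le s^2\lambda$ elements with at most $d$ distinct keys be given in sorted runs of length $\lambda$, a power of $\sigma$, where the last run may be shorter. They can be sorted stably with $m\lg(1+d/\lambda)+O(m)$ comparisons and $O(m)$ moves. This takes $O(\min(m,\,s^2+m/g))$ bits and $\sigma g^2$ buffer elements. No buffer is needed if $m\le s^2$.
\end{lemma}

\begin{proof}
First consider a single merge. We have $S_{i-1}\ge i$ and $\rho_i\le k\le S_{i-1}$. Since $y\le\lg(1+y)$ for $0\le y\le1$, the number of comparisons in the $i$th insertion is at most
\[
\lg\frac{S_{i-1}}{i}+\frac{i\rho_i}{S_{i-1}}+O(1)\le i\lg S_i-(i-1)\lg S_{i-1}-\lg i+O(1).
\]
The sum telescopes to $m\lg S_m-\lg m!+O(m)=m\lg(S_m/m)+O(m)$.

Let the merge involve $d'$ distinct keys. The keys counted by $\rho_i-1$ are smaller than the key of $x$. They are also at least the key of the predecessor of $x$ in its run, if it has one. So the values $\rho_i-1$ sum to at most $d'$ over each run. As $k\le2m/\lambda$, we get $S_m\le k+m+kd'\le2m(1+d'/\lambda)$. The merge thus costs $\lg(1+d'/\lambda)+O(1)$ comparisons per element, where $d'\le\min(d,\sigma\lambda)$.

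At most $32$ passes of merges produce a single run. Together they cost
\[
\sum_{j=0}^{31}\lg\Bigl(1+\min\Bigl(\sigma,\frac{d}{\lambda\sigma^j}\Bigr)\Bigr)+O(1)\le\lg(1+d/\lambda)+O(1)
\]
comparisons per element. The bounds on moves and memory follow from the description above.
\end{proof}

\textbf{The second insertion rule} exploits clustering. Let $\rho(x)\le\sigma$ be the position that $x$ takes in the head list. We test whether $\rho(x)\le\sigma/4,\ \sigma/16,\ \dots,\ 1$, stop at the first failure, and finish by binary search. If $i$ is the largest integer with $\rho(x)\le\sigma/4^i$, the number of comparisons is at most
\begin{equation}\label{eq:rule2}
(i+1)+(\lg\sigma-2i)\le\tfrac12\lg\sigma+\tfrac12\lg\rho(x)+2.
\end{equation}

A \emph{block} is a faithful sequence whose length is a power of $s$. Let $X$ be a block of length $W=Bs\ge s$. Its \emph{rounds} $X_0,\dots,X_{s-1}$ are its $s$ consecutive pieces of length $B$. Its \emph{bands} are the $B$ consecutive pieces of length $s$ in the $\prec$-order of $X$. With $f(k)=k\lg k$ and $f(0)=0$, the \emph{clustering} of $X$ is
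\begin{equation}\label{eq:delta}
\Delta(X)=\sum_{r=0}^{s-1}\ \sum_{\text{bands }I}f(|X_r\cap I|).
\end{equation}
Sorting the rounds does not change $\Delta(X)$. The algorithm never computes this quantity.

\begin{lemma}\label{lem:gain}
If the rounds of a block $X$ of length $W\ge s$ are sorted, then $X$ can be sorted stably with $W\lg s-\frac12\Delta(X)+O(W)$ comparisons and $O(W)$ moves, using $O(W)$ bits and buffer elements.
\end{lemma}

\begin{proof}
We perform $16$ passes of merges with the second rule. The merges are the internal nodes of a complete $\sigma$-ary tree whose leaves are the rounds. Fix a band $I$, and let $k_v$ be the number of its elements below a node $v$. These elements are consecutive in the output of $v$.

Let $w$ be a child of $v$ with $k_w\ge1$, and consider the elements of $I$ from $w$ during the merge $v$. The first has $\rho\le\sigma$. For each later one, $x$, the $\rho(x)-1$ heads in front of it are output between $x$ and its predecessor in $w$. Hence the values $\rho$ of these $k_w$ elements sum to at most $k_v+\sigma$. By concavity, as in the analysis of move-to-front coding \cite{BSTW86}, their logarithms sum to at most $k_w\lg((k_v+\sigma)/k_w)$. Adding over the children of $v$, the band contributes at most
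\[
k_v\lg(k_v+\sigma)-\sum_wf(k_w)\le f(k_v)-\sum_wf(k_w)+2\sigma
\]
to $\sum\lg\rho$ in this merge. There are at most $2s/\sigma$ merges, so over the whole tree the contribution telescopes to at most $s\lg s-\sum_rf(|X_r\cap I|)+4s$.

Adding over the bands gives $\sum\lg\rho\le W\lg s-\Delta(X)+4W$. There are $16W$ insertions and $16\lg\sigma=\lg s$, so the claim follows from \eqref{eq:rule2}.
\end{proof}

\subsection{Structure of Cache Lines}

A \emph{cache line} receives up to $g$ elements one at a time. When it is emptied, it releases them in arrival order. We use the multilevel design of \cite{XC26}, changed so that a line holding few elements is cheap to use.

Put $a_0=g$. While $i<t$ and $a_i\ge2^{32}$, let $a_{i+1}$ be the least power of two that is at least $\lg^2a_i$. Let $a=a_u$ be the last term so defined, and put $a_{u+1}=4$ and $a_{u+2}=1$. For $i<u$ we have $\lg a_{i+1}<1+2\lg\lg a_i\le\frac12\lg a_i$. Induction gives $\lg a_i\le10\lg^{(i+2)}n$ for $i\le u$. Consequently
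\begin{equation}\label{eq:a}
\lg a=O(\lg^{(t)}n),\qquad\sum_{i<u}\frac1{\lg a_i}=O(1).
\end{equation}
The exponents $\lg a_i$ fit in $O(1)$ words.

For $0\le i\le u+1$, level $i$ of a line has $a_i$ cells, divided into \emph{slots} of $a_{i+1}$ cells. Slots are filled from left to right. In $V$, each slot has an ``occupied'' flag, and each level has a flag telling whether it has been used since the line was last emptied. A line takes $O(g)$ cells and bits.

\textbf{An insertion} offers its element to level $u+1$. When level $i$ is offered $a_{i+1}$ elements, it swaps them into its first free slot. A doubling search on the flags finds this slot in $2\lg j+O(1)$ reads if it is the $j$th. If level $i\ge1$ is now full, it offers its whole contents to level $i-1$ and clears its slot flags. If level $0$ is full, the insertion reports that the line is full.

\textbf{To empty the line}, we read the level flags from level $u+1$ onwards until we meet an unused level. We then scan the occupied slots of the used levels, largest level first, swapping the elements out and clearing the flags. This is the arrival order.

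\begin{lemma}\label{lem:cache}
Inserting $k\le g$ elements into an empty cache line and then emptying it takes $O(tk+1)$ moves and at most
\[
\frac12\sum_{j=1}^k\lg\min(j,a)+O(k+1)
\]
comparisons. If each insertion is told how many elements the line holds, $O(k+1)$ comparisons suffice.
\end{lemma}

\begin{proof}
An element passes through at most $t+2$ levels. Updating flags and emptying take $O(k+1)$ operations in all. This leaves the searches, which are unnecessary if the number of elements is known.

A search at level $u+1$ costs $O(1)$. A level $i<u$ is searched once per $a_{i+1}\ge\lg^2a_i$ insertions, at cost $O(\lg a_i)$. By \eqref{eq:a} these searches cost $O(k)$ together. Level $u$ is searched in the $j$th insertion only if $4$ divides $j$, at a cost of at most $2\lg(\min(j,a)/4)+O(1)$. We divide this equally among the insertions $j'=j-3,\dots,j$, each of which satisfies $\min(j,a)/4\le\min(j',a)$.
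\end{proof}

\subsection{Structure of Representatives}

Each bucket has a \emph{representative}. It consists of a \emph{frame cell} for one element, $g$ cache lines numbered $0,\dots,g-1$, and $O(g)$ further bits. These bits give the address and current length of the bucket's \emph{segment}, a region of buffer memory. Moving a representative takes $O(g^2)$ operations and does not move the segment.

Let $B=2^h\le n$. We start with $B$ representatives and must support up to $6B$ insertions, each directly after a given representative. The frame elements are in sorted order, except that the first representative has none and acts as $-\infty$. We use gaps of constant size as in \cite{XC26}, with the density rule of Itai, Konheim and Rodeh \cite{IKR81}.

There are $B$ \emph{gaps}, each with $17$ places whose occupancy is flagged in $V$. Between insertions, a gap holds from $1$ to $16$ representatives in its first places. Initially each holds one.

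\textbf{A search} for $x$ finds the last representative whose frame key is at most the key of $x$. It performs a binary search on the first representatives of the gaps and then scans one gap.

\textbf{An insertion} shifts representatives within one gap. If that gap then holds $17$, view the gaps as the leaves of a complete binary tree, and put $\tau_i=16-8i/h$. By counting, find the lowest ancestor that holds $z\le\tau_i2^i$ representatives, where $i$ is its height. The root qualifies, as it holds at most $7B$. We \emph{rebuild} this ancestor through a spare array, giving $\lfloor jz/2^i\rfloor-\lfloor(j-1)z/2^i\rfloor$ representatives to its $j$th gap. This number is between $1$ and $16$. We say that an insertion \emph{disturbs} its own gap and all gaps that it rebuilds.

\begin{lemma}\label{lem:reps}
A search takes $\lg B+O(1)$ comparisons. All insertions together disturb $O(Bg^2)$ gaps, counted with multiplicity, and take $O(Bs)$ operations.
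\end{lemma}

\begin{proof}
The search bound is immediate. If $h=0$, no rebuild occurs. Otherwise consider a rebuild at height $i$. The child containing the overflowing gap holds more than $\tau_{i-1}2^{i-1}$ representatives. After the last rebuild of one of its proper ancestors, or at the start, it held at most $\tau_i2^{i-1}+1$. So the number $y\ge1$ of insertions into it since then satisfies $2y\ge y+1>2^{i+2}/h$. We charge the $2^i<hy/2$ rebuilt gaps to these insertions. An insertion is charged at most once per height, hence for $O(h^2)=O(g^2)$ gaps in all. Each disturbed gap costs $O(g^2)$ operations, and $g^4=s$.
\end{proof}

\subsection{Distributing into Buckets}

Let $X$ be a faithful sequence of $N=BR$ elements, where $B$ is a power of two and $R\ge s$. As before, its rounds $X_0,\dots,X_{R-1}$ are its consecutive pieces of length $B$. To \emph{distribute} $X$ is to rearrange it faithfully into \emph{buckets} of at most $R$ elements that are consecutive intervals of its $\prec$-order. The bucket boundaries are marked in $N$ bits, which the caller later clears.

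We reserve $7B$ segments of $R$ cells. We slow sort $X_0$ and start one bucket with each of its elements. The least goes into the first segment, and the others go into frame cells. For $r=1,\dots,R-1$, we then process the elements $x$ of $X_r$ from left to right:
\begin{enumerate}
\item Search for $x$ among the representatives.
\item Insert $x$ into cache line $r\bmod g$ of the representative found.
\item If that line is now full, flush the representative.
\end{enumerate}
After each round $r\equiv g-1\pmod g$, and after the last round, a \emph{sweep} flushes all representatives from left to right. Finally we swap the buckets back in order, each frame element before its segment.

\textbf{A flush} empties the lines $0,\dots,g-1$, in this order, onto the end of the segment. If the segment then holds $z\ge R/2$ elements, we split it at rank $\lceil z/2\rceil$. The element of this rank becomes the frame element of a new representative, inserted directly after the old one, and the elements after it move to a fresh segment. A left-to-right scan that is interrupted by such an insertion resumes at the first disturbed gap.

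\begin{lemma}\label{lem:dist}
Distributing $X$ takes $O(tN)$ moves and $O(N)$ bits and buffer elements. The number of comparisons is at most
\begin{enumerate}
\item[(a)] $N\lg B+\frac12\min(\Delta(X),N\lg a)+O(N)$, if $X$ is a block and $R=s$;
\item[(b)] $O(N)$, with a modified search, if every round is sorted.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Correctness.} List a bucket as its frame element, its segment, and then its lines $0,\dots,g-1$, each in arrival order. We maintain three invariants:
\begin{itemize}
\item the buckets are consecutive $\prec$-intervals of the elements inserted so far;
\item each frame element is $\prec$-least in its bucket;
\item each listing is faithful.
\end{itemize}
A new element follows all inserted elements of the same key under $\prec$, so the search finds a correct bucket for it. Because of the sweeps, line $r\bmod g$ holds only elements of the current round $r$, and all later lines are empty. The new element therefore goes to the end of the listing. Emptying the lines leaves the listing unchanged, and a split preserves all three invariants.

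\emph{Sizes.} Between flushes a segment holds fewer than $R/2$ elements, so a bucket never has more than $R/2+g^2+1\le R$. After a split, both segments hold at most $R/4+g^2/2\le R/3$ elements and their lines are empty. A bucket thus receives at least $R/6$ new elements before it is split, and there are at most $6B$ splits. The memory used is $O(BR+Bg^2)=O(N)$.

\emph{Common costs.} Initialization and the final copying take $O(N)$ operations. The splits take $O(R)$ each, and inserting their representatives takes $O(Bs)=O(N)$ in all by Lemma~\ref{lem:reps}. Apart from a split, a flush costs $O(g)$ plus $O(1)$ per element released. Full lines cause at most $N/g$ flushes. Sweeps cause $O(BR/g)$ flushes, and $O(Bg^2)$ more because of resumed scans. So flushes take $O(N+Bg^3)=O(N)$ operations. Cache insertions make $O(tN)$ moves by Lemma~\ref{lem:cache}. It remains to count the comparisons in steps 1 and 2.

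\emph{Case (a).} The searches cost $N\lg B+O(N)$. Let $j(x)$ be the number of elements in the line of $x$ just after $x$ is inserted. By Lemma~\ref{lem:cache}, step 2 costs at most $\frac12\sum_x\lg\min(j(x),a)+O(N)$. It therefore suffices to prove
\begin{equation}\label{eq:loss}
\sum_x\lg j(x)\le\Delta(X)+7N.
\end{equation}
Consider the potential $\Phi=\sum_r\sum_Yf(|X_r\cap Y|)$, where $Y$ ranges over the current buckets. It starts at zero. Suppose that inserting $x\in X_r$ into $Y$ raises $|X_r\cap Y|$ to $k$. Then $k\ge j(x)$, and $\Phi$ grows by $f(k)-f(k-1)\ge\lg k\ge\lg j(x)$. For $y,z\ge0$ we have
\begin{equation}\label{eq:f}
0\le f(y+z)-f(y)-f(z)\le y+z,
\end{equation}
so a split lowers $\Phi$ by at most $R$. Hence $\sum_x\lg j(x)\le\Phi_{\mathrm{end}}+6N$.

A final bucket is a $\prec$-interval of at most $s$ elements, so it meets at most two bands. By \eqref{eq:f}, cutting the final buckets at the band boundaries lowers $\Phi$ by at most $N$, and joining the pieces into bands does not lower it. The resulting value is $\Delta(X)$. Thus $\Phi_{\mathrm{end}}\le\Delta(X)+N$, which proves \eqref{eq:loss}.

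\emph{Case (b).} A sorted round visits the buckets from left to right, so we replace its searches by one linear scan of the representatives. This costs $O(B)$ per round, and $O(Bg^2)$ in all for resumed scans. Moreover, the line that receives an element is empty unless it also received the previous element of the round and has not been flushed since. A single counter therefore gives its length, and step 2 costs $O(N)$ by Lemma~\ref{lem:cache}.
\end{proof}

\subsection{Sorting a Block}

To sort a block $X$ of length $W\ge s$ \emph{directly}, we distribute it with $R=s$ and then sort each bucket by Lemma~\ref{lem:merge} with $\lambda=1$. The second step costs at most $\lg s+O(1)$ comparisons per element. By Lemma~\ref{lem:dist}(a), the total is $O(tW)$ moves and at most
\begin{equation}\label{eq:direct}
W\lg W+\tfrac12\min(\Delta(X),W\lg a)+O(W)
\end{equation}
comparisons.

Sorting at \emph{depth} $0$ means sorting directly. To sort at depth $i>0$, we sort each round at depth $i-1$ and then apply Lemma~\ref{lem:gain}. A block of one element needs no work at any depth. We carry this out bottom-up, so no stack is required.

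Let $J=\lceil\lg\lg a\rceil$. A \emph{random depth} is a variable $i\in\{0,\dots,J\}$ distributed as the number of tails before the first head of a fair coin, capped at $J$. It satisfies
\begin{equation}\label{eq:coin}
\Pr[i=j]=\Pr[i>j]\quad(0\le j<J),\qquad\Pr[i=J]\le1/\lg a,\qquad\mathbb E[i]\le1.
\end{equation}

\begin{lemma}\label{lem:block}
Sorting a block of length $W$ at depth $i\le J$ is stable and takes $O((t+i)W)$ moves and at most $W\lg W+O(W\lg a)$ comparisons. At a random depth, the expected number of comparisons is at most $W\lg W+O(W)$.
\end{lemma}

\begin{proof}
For $s^j<W$, cut the block into $s^j$ consecutive blocks of equal length, and let $D_j$ be the sum of their clusterings. For $s^j\ge W$ put $D_j=0$. These numbers do not depend on the chosen depth. By \eqref{eq:direct} and Lemma~\ref{lem:gain}, depth $i$ takes $O((t+i)W)$ moves and at most
\[
W\lg W+\frac12\min(D_i,W\lg a)-\frac12\sum_{j<i}D_j+O((i+1)W)
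\]
comparisons. This gives the worst-case bound. At a random depth, the expectation of the two middle terms is at most
\[
\frac12\sum_{j<J}\bigl(\Pr[i=j]-\Pr[i>j]\bigr)D_j+\frac12\Pr[i=J]\,W\lg a.
\]
By \eqref{eq:coin} the sum vanishes, the last term is at most $W/2$, and $\mathbb E[i+1]\le2$.
\end{proof}

\subsection{Sorting Sequences of Any Length}\label{sec:any}

We now reduce a general sequence to many small blocks. This removes the restriction on the length and will also give concentration. A faithful sequence of $N\le s^2$ elements is sorted by Lemma~\ref{lem:merge}. For $N>s^2$, let $B$ be the largest power of $s$ that is at most $\min(N/s,n^{\varepsilon/2})$, and put $R=\lfloor N/B\rfloor\ge s$. We proceed as follows.
\begin{enumerate}
\item Cut the first $BR$ elements into $R$ rounds. Each is a block, and we sort it at the depth specified below.
\item Distribute these $BR$ elements by Lemma~\ref{lem:dist}(b).
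\item Sort each bucket recursively.
\item Slow sort the last $N-BR$ elements and add them by a binary merge.
\end{enumerate}

\textbf{The depths} in step 1 are coordinated so that the moves are bounded in the worst case. We group the rounds into \emph{batches} of $2^J$, the last possibly incomplete. Each batch draws a uniform \emph{shift} $\xi\in\{0,\dots,2^J-1\}$. The depth of its $r$th round is the number of trailing zeros in the $J$-bit representation of $(r+\xi)\bmod2^J$. Every round then has a random depth in the sense of \eqref{eq:coin}, while the depths in a batch always sum to less than $2^J$.

\begin{theorem}\label{thm:mem}
Given $O(N)$ buffer elements and $O(N)$ bits, a sequence of $N\le n$ active elements can be sorted stably with at most $N\lg N+O(N)$ comparisons in expectation. For every choice of the shifts, the algorithm makes $O(tN)$ moves and at most $N\lg N+O(N\lg^{(t)}n)$ comparisons.
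\end{theorem}

\begin{proof}
If $N/s\le n^{\varepsilon/2}$, then $R<s^2$ and the recursive calls are base cases. Otherwise $B>n^{\varepsilon/2}/s\ge n^{\varepsilon/3}$. The recursion therefore has constant depth. It needs $O(1)$ words and $O(N)$ boundary bits.

Since $R\ge s\ge2^J$, the depths in step 1 sum to at most $2R$. By Lemma~\ref{lem:block}, this step always makes $O(tN)$ moves. Per element, it makes at most $\lg B+O(1)$ comparisons in expectation and $\lg B+O(\lg a)$ in the worst case. Step 2 takes $O(N)$ comparisons and $O(tN)$ moves. Step 4 takes $O(B\lg B+N)=O(N)$ operations, because $B\le N/s$.

Each bucket has at most $N/B$ elements, and a base case of size $z$ costs at most $\lg z+O(1)$ comparisons per element. So the terms $\lg B$ and $\lg z$ paid by any one element sum to at most $\lg N$. Together with \eqref{eq:a}, this proves the theorem.
\end{proof}

\section{Sorting In-Place}\label{sec:inplace}

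We are now given only an array of $n$ elements with $d$ distinct keys, and must find both kinds of memory inside it.

\textbf{The bit vector} is encoded in the order of pairs of elements, as in \cite{Mun86,FG05}. Let $v=\lceil cn/g\rceil$ for a sufficiently large constant $c$. Two splits bring the array faithfully into the form $LMH$, where $L$ holds the $v$ least and $H$ the $v$ greatest elements under $\prec$. We slow sort $L$ and $H$. All this takes $O(n+v\lg n)=O(n)$ operations.

If the last key of $L$ equals the first key of $H$, then all keys in $M$ are equal and we are done. Otherwise the $i$th element of $L$ is strictly smaller than the $i$th element of $H$, and we let bit $i$ be $1$ when these two are swapped. Clearing all bits restores $L$ and $H$ exactly. It remains to sort $M$.

\textbf{A chunk} is a sequence of $q=g^2$ adjacent elements. It is \emph{pure} if all its keys are equal. Suppose that $z$ adjacent chunks are to be ordered stably, and that two chunks can be compared in $O(1)$ comparisons. We write their indices into $V$, merge sort the indices bottom-up within $V$, and apply the resulting permutation by at most $z$ chunk swaps. This \emph{chunk sort} takes $O(z\lg^2n+zq)=O(zq)$ operations and $O(z\lg n)=O(n/g)$ bits.

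\textbf{The buffer memory} consists of elements with distinct keys, as in \cite{Tra77}, and is collected afresh in each iteration of the following loop. We keep $M$ faithfully in the form $PKU$, where
\begin{itemize}
\item $P$ is a sequence of pure chunks;
\item the \emph{carry} $K$ is sorted and has fewer than $q$ elements of each key;
\item $U$ is unprocessed.
\end{itemize}
Initially $U=M$. While $U$ is nonempty, we remove its first $m=\min(|U|,\max(|K|,s^2))$ elements, call them $X$, and perform three steps.
\begin{enumerate}
\item \emph{Sort $X$.} If $m\le s^2$, apply Lemma~\ref{lem:merge} with $\lambda=1$, which needs no buffer. Otherwise $m\le|K|$, so $K$ has at least $b=\lfloor m/q\rfloor$ distinct keys, and we do the following.
\begin{enumerate}
\item[i.] Scan $K$ from the left, and select the last element of each of its first $b$ keys. These are recognized by comparing each element with its right neighbour. Swap every unselected element to the position just after the previous unselected ones. The unselected elements keep their order, and the selected ones gather at the end of $K$, where they form the buffer memory.
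\item[ii.] Let $\lambda$ be the largest power of $\sigma$ that is at most $m/s$. Cut $X$ into pieces of length $\lambda$, the last possibly shorter, and sort each by Theorem~\ref{thm:mem}. Merge the pieces by Lemma~\ref{lem:merge}, which applies since $m<\sigma s\lambda\le s^2\lambda$.
\item[iii.] Slow sort the buffer and return it to $K$ by a binary merge. The buffer keys are distinct, and each buffer element was the last of its key in $K$. Hence $K$ is restored exactly.
\end{enumerate}
\item \emph{Merge $K$ and $X$} by a binary merge into a sorted sequence $Y$.
\item \emph{Remove pure chunks from $Y$.} Divide $Y$ into aligned chunks, starting from its left end and leaving fewer than $q$ elements over. Process the keys in increasing order. If a key has $k\ge q$ elements, call the first $q\lfloor k/q\rfloor$ of them \emph{outgoing}. By a rotation, move this stretch left past fewer than $q$ elements so that it starts at a chunk boundary. After the last key, chunk sort so that the pure chunks come first. They join $P$, and the rest of $Y$ is the new carry.
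\end{enumerate}
When $U$ is empty, we chunk sort $P$ by key and combine it with $K$ by a binary merge.

\begin{lemma}\label{lem:inplace}
The algorithm is in-place and sorts stably. Outside its calls to Theorem~\ref{thm:mem} and Lemma~\ref{lem:merge}, it always takes $O(n)$ operations. If each call to Theorem~\ref{thm:mem} on $N$ elements is charged $N\lg N$ comparisons, the total number of comparisons is at most $n\lg d+O(n)$.
\end{lemma}

\begin{proof}
Step 1.ii needs $O(m/s)+\sigma g^2$ buffer elements. Since $m>s^2=g^8$, this is less than $b$ for large $n$. Every step needs at most $O(n/g)$ bits, so the bit vector is large enough.

Steps 1 and 2 preserve faithfulness. Consider a rotation in step 3. The earlier outgoing stretches already fill whole aligned chunks, so none of the elements that the stretch passes is outgoing. These elements also have smaller keys than the stretch. Thus the rotation preserves faithfulness, and the elements that are not outgoing remain in sorted order among themselves.

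After the rotations, each aligned chunk is either outgoing and pure, or contains no outgoing element. In the second case its first key is smaller than its last, because fewer than $q$ elements of each key remain. One comparison therefore tells the two kinds apart. The elements left over at the end are not outgoing. The chunk sort is stable, and the outgoing elements of each key already precede its other elements. So $PKU$ remains faithful, and the new carry has the required form. The final chunk sort and binary merge then leave $M$ sorted and faithful.

Outside the calls, an iteration takes $O(|K|+m+b\lg n)=O(|K|+m)$ operations. Here each rotation is charged to its outgoing stretch. We have $|K|\le m$ in every iteration except possibly the last, and the values $m$ sum to at most $n$. The final steps take $O(n)$ operations, so the total is $O(n)$.

If $m\le s^2$, sorting $X$ takes at most $m\lg(1+d)+O(m)$ comparisons. Otherwise $m\le|K|<qd$, so $\lambda\le m/s\le d$, and step 1.ii is charged at most
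\[
m\lg\lambda+m\lg(1+d/\lambda)+O(m)=m\lg(\lambda+d)+O(m).
\]
Both amounts are at most $m\lg d+O(m)$.
\end{proof}

\begin{theorem}\label{thm:rand}
Fix $0<\varepsilon<1$ and an integer $t\ge1$. There is a randomized, stable, in-place algorithm that sorts any $n$ elements with $d$ distinct keys using at most $n\lg d+O(n)$ comparisons, both in expectation and with probability at least $1-2^{-n^{1-\varepsilon}}$. Every execution takes $O(n)$ moves, at most $n\lg d+O(n\lg^{(t)}n)$ comparisons, and $O(n\lg n)$ time.
\end{theorem}

\begin{proof}
Draw the shifts of all batches independently. The calls to Theorem~\ref{thm:mem} have total size at most $n$. That theorem and Lemma~\ref{lem:inplace} therefore give the expected and worst-case bounds on comparisons and moves. Each operation is accompanied by $O(1)$ word instructions. The only further work is on the packed tables of Section~\ref{sec:merge}, which take $O(\sigma^2)=O(\sqrt{\lg n})$ time per element of a merge. The merges have total length $O(n)$, so the time is $O(n\lg n)$.

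For the tail bound, fix the input. A block has only one stably sorted arrangement, and Section~\ref{sec:mem} never compares buffer elements. Step 1.iii restores the carry exactly. Hence the batches and their contents do not depend on the shifts, and the number $Z_\beta$ of comparisons made in sorting the rounds of a batch $\beta$ depends only on its own shift. The number of all other comparisons is determined by the input, except for the $O(n)$ spent on slow sorting the buffers.

Let batch $\beta$ contain $w_\beta$ elements. Then $w_\beta\le2^Jn^{\varepsilon/2}=O(n^{\varepsilon/2}\lg n)$, and $\sum_\beta w_\beta=O(n)$ because the recursion of Section~\ref{sec:any} has constant depth. By Lemma~\ref{lem:block}, $0\le Z_\beta\le c_\beta$ for some $c_\beta=O(w_\beta\lg n)$. Thus $\sum_\beta c_\beta^2=O(n^{1+\varepsilon/2}\lg^3n)$. Hoeffding's inequality for independent bounded variables \cite{Hoe63} gives
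\[
\Pr\Bigl[\sum_\beta(Z_\beta-\mathbb EZ_\beta)\ge n\Bigr]\le\exp\Bigl(-\frac{2n^2}{\sum_\beta c_\beta^2}\Bigr)\le2^{-n^{1-\varepsilon}}
\]
for large $n$. Arrays of bounded size are handled by the slow sort.
\end{proof}

\begin{theorem}\label{thm:det}
For every integer $1\le t\le\lg^*n$, any $n$ elements with $d$ distinct keys can be sorted deterministically, stably and in-place with at most $n\lg d+O(n\lg^{(t)}n)$ comparisons, $O(tn)$ moves, and $O(n\lg n)$ time.
\end{theorem}

\begin{proof}
Take $\varepsilon=1/2$ and set every shift to zero. Combine the worst-case bounds of Theorem~\ref{thm:mem}, whose constants do not depend on $t$, with Lemma~\ref{lem:inplace}. The time is bounded as before.
\end{proof}

\begin{theorem}\label{thm:coins}
Stable in-place sorting in $O(n\lg n)$ time with at most $n\lg d+O(n)$ expected comparisons is possible with either of the following guarantees:
\begin{enumerate}
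\item[(a)] $O(n)$ moves in every execution, and $O(\lg^{(t)}n)$ random bits in total, for any fixed $t$;
\item[(b)] $O(n)$ moves in expectation, and fewer than two random bits in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
The blocks given to Lemma~\ref{lem:block} are determined by the input. So the bound on expected comparisons requires only that each has a random depth, and needs no independence between them.

For (a), use the same shift in every batch. This takes $J=O(\lg^{(t)}n)$ bits.

For (b), take $t=1$, draw one random depth $i$, and use it for every such block. The expected number of coin flips is $\sum_{j=0}^{J-1}2^{-j}<2$. By Lemma~\ref{lem:block} there are $O((1+i)n)$ moves, and $\mathbb E[i]\le1$. The merges have total length $O(Jn)$, so the time is still $O(n\lg n)$.
\end{proof}

\section{Concluding Remarks}

With randomization, a stable in-place sort can meet the lower bound on comparisons plus moves up to an additive $O(n)$, for every number of distinct keys. This answers the question on stability in \cite{XC26}. The hidden constants are large, and we have not tried to reduce them.

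We have not settled whether $n\lg n+O(n)$ comparisons and $O(n)$ moves can be achieved together deterministically, with or without stability. Our proof shows that for each input, one of only $2^J=O(\lg^{(t)}n)$ deterministic algorithms meets both bounds, namely the one with the best common shift. We do not know how to find that shift cheaply.

Two further questions remain. One is whether the failure probability of Theorem~\ref{thm:rand} can be lowered to $2^{-\Omega(n)}$. The other is whether $n\lg d$ can be replaced by $\sum_in_i\lg(n/n_i)$, where $n_1,\dots,n_d$ are the multiplicities of the keys.

\end{document}
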